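\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\let\geq\geqslant \let\leq\leqslant
\newcommand{\eps}{\varepsilon}

\title{Planar Two-Center in Linear Time after One Sort}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The planar two-center problem asks for two congruent disks of minimum radius that cover $n$ given points. Its complexity in the algebraic model is $\Theta(n\log n)$. We show that a single sort accounts for the logarithmic factor: once the points are sorted by angle around the center of their smallest enclosing disk, the problem can be solved deterministically in $O(n)$ time. The main step is an $O(n)$-time algorithm for the restricted problem, in which both disks must contain a given point, on input sorted around that point. We obtain an optimal $O(n)$ bound for the vertices of a convex polygon, and an $O(n\log\log n)$ bound for arbitrary integer points on the word RAM. The best previous bound for each of these problems was $O(n\log n)$. We also prove that presorting along any fixed finite set of directions does not remove the $\Omega(n\log n)$ lower bound.
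\end{abstract}

\section{Introduction}
Let $S$ be a set of $n$ points in the plane. The 2-center problem is to cover $S$ by two congruent disks whose radius $r^*$ is as small as possible. In terms of facility location, two facilities are to be placed so that the longest trip from a client to its nearer facility is minimized. With one facility the problem takes linear time, and the case of two facilities has been studied for over thirty years.

The early algorithms needed roughly quadratic time. Hershberger and Suri~\cite{HS} decided in $O(n^2\log n)$ time whether a given radius suffices, and Agarwal and Sharir~\cite{AS} found the optimum in $O(n^2\log^3 n)$ time using parametric search~\cite{Megiddo}. In 1997, Sharir~\cite{Sharir} obtained the first near-linear bound, $O(n\log^9 n)$. Eppstein~\cite{Eppstein} reduced it to $O(n\log^2 n)$ expected time and proved an $\Omega(n\log n)$ lower bound for algebraic decision trees. Chan~\cite{Chan} gave a deterministic $O(n\log^2 n\log^2\log n)$ bound.

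These near-linear algorithms distinguish cases by the distance between the optimal centers. When the centers are close, one of a constant number of candidate points lies in both disks, which leads to the following problem.
\begin{quote}
\textbf{The restricted 2-center problem.} The input is $S$ and a point $o$. Among all pairs of congruent disks that together cover $S$ and that both contain $o$, find one of minimum radius.
\end{quote}
Wang~\cite{Wang} solved it deterministically in $O(n\log n\log\log n)$ time. He also showed that its decision version takes $O(n)$ time when $S$ is sorted around $o$, and that the optimum can be found in $O(n)$ time with high probability after $O(n\log n)$-time preprocessing. Choi and Ahn~\cite{CA} lowered the deterministic bound to $O(n\log n)$. They obtained the same bound for points in convex position, a case studied earlier in~\cite{KS,Wang}. Using their algorithm, Cho, Oh, Wang and Xue~\cite{COWX} solved the general problem in $O(n\log n)$ time.

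This matches Eppstein's lower bound, but that bound applies neither to sorted input nor to the word RAM. The algorithms above do not become faster in these settings. They build range structures of size $\Theta(n\log n)$, and they make logarithmically many calls to a linear-time decision procedure. To our knowledge, no $o(n\log n)$ bound was known even for the vertices of a convex polygon given in boundary order.

\subsection{Our results}
We show that the restricted 2-center problem can be solved deterministically in $O(n)$ time when $S$ is sorted around $o$ (Theorem~\ref{thm:restricted}). This removes the factor $\log n$ from the bound of Choi and Ahn on such input.

We then treat the general problem. If $S$ is sorted around the center of its smallest enclosing disk, an optimal pair of disks can be computed deterministically in $O(n)$ time, with no assumption on how the two disks lie (Theorem~\ref{thm:general}). That center can itself be found in linear time, so the 2-center problem costs one sort plus $O(n)$. For arbitrary real input this gives a new proof of the optimal bound of~\cite{COWX}, and it gives a better bound whenever the sort is cheap. The vertices of a convex polygon take $O(n)$ time. Integer points on the word RAM take $O(n\log\log n)$ time, or $O(n)$ time if the coordinates are polynomially bounded.

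It is natural to ask whether the order around the center can be replaced by the orders of the $x$- and $y$-coordinates. We show that it cannot. The problem needs $\Omega(n\log n)$ time in the algebraic computation tree model even if $S$ is presorted along any fixed finite set of directions (Theorem~\ref{thm:lower}).

As in~\cite{Chan,Wang,CA}, our algorithm for the restricted problem searches a matrix of partitions of $S$ along a staircase, and it uses Wang's procedure for merging circular hulls. From Frederickson's work on tree partitioning~\cite{Frederickson} we take the idea of speeding up the decision procedure while the search proceeds. The new ingredient is a counting argument (Lemma~\ref{lem:count}). It shows that the optimum of a coarser matrix confines the search to independent one-dimensional problems of linear total size.

For the general problem, Cho et al.~\cite{COWX} solve several restricted problems, one of them at the midpoint of a farthest pair, and decide the remaining case greedily on lists sorted in several directions. We use a dichotomy of the same kind with a single point $o$. In our remaining case the optimum is determined by five input points, so Clarkson's sampling method~\cite{Clarkson}, derandomized as in~\cite{CM}, finds it without sorting.

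\section{Preliminaries}
For a finite set $X$, let $\tau(X)$ be the radius of its smallest enclosing disk. We call $X$ \emph{$r$-coverable} if $\tau(X)\leq r$. Let $D(p,r)$ be the closed disk with center $p$ and radius $r$. Then $I_r(X)=\bigcap_{p\in X}D(p,r)$ is the set of centers of the disks of radius $r$ that contain $X$.

We work on the real RAM, where roots of polynomials of constant degree can be compared in constant time. Every real number that we compute is an algebraic function of constant degree of $O(1)$ input points.

A radius $r>0$ is \emph{generic} if no three points of $S\cup\{o\}$ lie on a circle of radius $r$ and no two are at distance $2r$. All but finitely many radii are generic. To run a procedure at $r^+$ or $r^-$ means to run it symbolically at a radius slightly above or below $r$. Such a radius is generic, so we need no general position assumption.

Let $r$ be generic and let $X\subseteq S\cup\{o\}$ be $r$-coverable. The \emph{circular hull} $\alpha_r(X)$ is the intersection of all disks of radius $r$ that contain $X$~\cite{HS,Wang}. Its vertices are points of $X$ in convex position, and we list them in cyclic order. We identify each \emph{edge} with its supporting disk. Thus an edge is a disk of radius $r$ that contains $X$ and has two points of $X$ on its boundary. We use two standard facts.
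\begin{itemize}
\item[(H1)] A disk of radius at most $r$ that contains the vertices of $\alpha_r(X)$ contains $X$.
\item[(H2)] If a line strictly separates $A$ from $B$, at most two edges of $\alpha_r(A\cup B)$ join $A$ to $B$. The vertex list of $\alpha_r(A\cup B)$ is a cyclic interval of the list of $\alpha_r(A)$ followed by a cyclic interval of the list of $\alpha_r(B)$. One of the intervals may be empty.
\end{itemize}

\begin{lemma}[Wang~\cite{Wang}; see also Lemma~2 in~\cite{CA}]\label{lem:wang}
Let $A$ and $B$ be separated by a given line, and suppose that the vertex lists of $\alpha_r(A)$ and $\alpha_r(B)$ are stored in arrays. In $O(\log(|A|+|B|))$ time one can decide whether $A\cup B$ is $r$-coverable. If it is, one can in the same time either find that its hull equals one of the two given hulls, or find the two edges that join $A$ to $B$.
\end{lemma}
The comparisons of this procedure are algebraic of constant degree in $r$, so the outcome of each changes at only $O(1)$ \emph{critical radii}. The parametric searches in~\cite{Wang,CA} rely on the same property.

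\begin{lemma}[\cite{CM,Matousek}]\label{lem:cm}
For a finite set $X$, each of the following can be computed deterministically in $O(|X|)$ time:
\begin{itemize}
\item[(a)] the smallest enclosing disk of $X$, with two or three points of $X$ that determine it;
\item[(b)] the point of $I_r(X)$ nearest to a given point, if $I_r(X)\neq\emptyset$;
\item[(c)] for a fixed $\eps>0$, a subset $N\subseteq X$ of constant size such that any two disks that together cover $N$ leave at most $\eps|X|$ points of $X$ uncovered.
\end{itemize}
\end{lemma}

Now consider the restricted problem, with $S$ sorted around $o$ and $o$ at the origin. We assume that $S$ has a point other than $o$. On each ray from $o$ we keep only the farthest point, since a disk that contains this point and $o$ contains the others. In $O(n)$ time we choose coordinate axes that pass through no point of $S\setminus\{o\}$. Let $P$ be the sequence of points above the $x$-axis in clockwise order, and $Q$ the sequence of points below it in counterclockwise order.

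A \emph{cut} divides each of $P$ and $Q$ into a prefix and a suffix. Its \emph{left set} $X$ consists of $o$ and the two prefixes, and its \emph{right set} $Y$ consists of $o$ and the two suffixes. Its \emph{value} is $\max\{\tau(X),\tau(Y)\}$, and it is \emph{feasible} at $r$ if its value is at most $r$. Every cut gives a solution of the restricted problem. The converse goes back to~\cite{Sharir,Eppstein,Chan}, and we include a proof.

\begin{lemma}\label{lem:cut}
For the chosen axes, or for the axes rotated by $\pi/2$, the smallest value of a cut equals the optimal radius of the restricted problem.
\end{lemma}
\begin{proof}
Let $D_1,D_2$ be an optimal pair. We find a closed cone $C$ with apex $o$ and angle in $[\pi/2,\pi]$ such that one disk covers $S\cap C$ and the other covers $S\setminus C$. A halfplane will do if $D_1=D_2$ or if $o$ lies on the bisector of the centers.

Otherwise, say that $o$ is nearer to the center of $D_1$. Let $x,x'$ be the points where the two boundaries meet, and let $C$ be the cone spanned by them. Since $D_1\cap D_2$ lies in the disk with diameter $xx'$, the angle of $C$ is at least $\pi/2$. A point of $S\cap C$ lies in the triangle $oxx'$ or beyond the bisector, and so it lies in $D_2$. If $p\in S\setminus D_1$, the segment $op$ lies in $D_2$ and crosses the bisector, necessarily within $xx'$. Hence $p\in C$.

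The cone $C$ contains one of the four half-axes, and its interior misses the opposite one. If we take this axis as the $x$-axis, $C$ meets $P$ and $Q$ in two prefixes or in two suffixes.
\end{proof}

\section{Linear-time algorithm for the restricted 2-center problem}
By Lemma~\ref{lem:cut}, it suffices to find a cut of smallest value. We group the points of $P$ and $Q$ into $m$ bundles of consecutive points, and allow cuts only between bundles. Initially every bundle is a single point.

The algorithm is recursive, and each level has three phases. Phase~1 merges a constant fraction of the bundles in pairs. Phase~2 solves the resulting coarser problem and uses its optimum to reduce the search space to a family of strips. Phase~3 searches the strips. If the bundles have at most $2^h$ points each, the level costs $O(mh^6)$, with no dependence on $n$. From one level to the next, $m$ falls geometrically while $h$ grows by one. We first give the tools for each phase and then combine them. Throughout, $h\geq1$.

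\subsection{Phase 1: Merging}
\subsubsection{Data structure}
A \emph{bundle} is a subsequence of $P$ or of $Q$, stored in order at the leaves of a binary tree. In the spirit of Overmars and van Leeuwen~\cite{OvL}, each node describes the circular hull of the points below it in $O(1)$ space. Either it records that these points are not $r$-coverable, or it records the positions of the two cyclic intervals of (H2) in the vertex lists of its children. The bundle is \emph{valid at $r$} if these records are correct for $r$. It is \emph{valid on} an open interval if it is valid at every generic radius in the interval.

A bundle of height at most $h$ has at most $2^h$ points, and any entry of its vertex list can be retrieved in $O(h)$ time by descending the tree. A \emph{list} is a sequence of bundles, all from $P$ or all from $Q$, in which the points of each bundle precede those of the next. Two neighbors in a list are separated by a line through $o$. For a given $r$, Lemma~\ref{lem:wang} therefore \emph{merges} them under a new root with $O(h)$ comparisons and in $O(h^2)$ time. The two subtrees are not modified.

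Horizontal lines separate $o$ from $P$, and $P\cup\{o\}$ from $Q$. So we can also merge a bundle of $P$ with $o$, and then merge the result with a bundle of $Q$.

\begin{lemma}\label{lem:hull}
Let a list of $P$ and a list of $Q$ contain $k$ bundles in all, of height at most $h$ and valid at a generic radius $r$. Let $X$ be their union together with $o$. In $O(kh^2)$ time we can decide whether $X$ is $r$-coverable and, if so, report the bundles that contain a vertex of $\alpha_r(X)$.
\end{lemma}
\begin{proof}
Merge each list along a balanced binary tree, and combine the two results with $o$. This takes $\sum_i O\bigl((k/2^i)(h+i)^2\bigr)=O(kh^2)$ time.

Then go down the new tree as far as the given bundles. At each node, keep the positions in its vertex list that survive at the root, as a union of intervals. Passing from a node to its two children adds $O(1)$ intervals. The nodes at depth $i$ thus hold $O(2^i)$ intervals in all, and the pass takes $O(k)$ time. Report the bundles that receive a nonempty set.
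\end{proof}

\subsubsection{Merging at an unknown radius}
The \emph{excess} of a collection of lists is the number of bundles minus the number of nonempty lists.

\begin{lemma}\label{lem:merge}
Let $O(1)$ lists contain $k$ bundles, of height at most $h$ and valid on $(r_1,r_2)$. Let $\lambda\in(r_1,r_2]$ be unknown, and suppose that an oracle decides whether $\lambda\leq r$ for any $r\in(r_1,r_2)$. With $O(h^2)$ oracle calls and $O(kh^2)$ further time, we can shrink the interval, keeping $\lambda\in(r_1,r_2]$, and merge disjoint pairs of neighbors so that
\begin{itemize}
\item[(a)] the resulting bundles are valid on the new interval, and
\item[(b)] the excess falls to at most $3/4$ of its former value.
\end{itemize}
\end{lemma}
\begin{proof}
Pair up neighbors in each list. The number $K$ of pairs is at least half the excess. We simulate the $K$ merges in lockstep, as in parametric search~\cite{Megiddo}. There are at most $T=O(h)$ steps, with one comparison per merge in each step.

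In a step, collect the $O(K)$ critical radii that lie in $(r_1,r_2)$. Call the oracle on their median $r$, and set $r_2=r$ if $\lambda\leq r$ and $r_1=r$ otherwise. This at least halves the number of critical radii in the open interval. After $O(\log (2T))$ calls, at most $K/(2T)$ of them remain. We abandon the merges to which these belong. Every other comparison has a single outcome on the whole interval, so its merge can proceed. At most $K/2$ merges are abandoned in total, and the others are completed.
\end{proof}

\subsection{Phase 2: Reducing the search space}
A \emph{grid} $G$ of size $m=m_1+m_2$ is a partition of $P$ into a list $P_1,\dots,P_{m_1}$ and of $Q$ into a list $Q_1,\dots,Q_{m_2}$. An empty sequence counts as one empty bundle, so the excess is $m-2$. The cuts of $G$ are the pairs $(i,j)$ with $0\leq i\leq m_1$ and $0\leq j\leq m_2$. Their left and right sets are
\[
X_{i,j}=\{o\}\cup\bigcup_{k\leq i}P_k\cup\bigcup_{k\leq j}Q_k,
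\qquad
Y_{i,j}=\{o\}\cup\bigcup_{k> i}P_k\cup\bigcup_{k> j}Q_k .
\]
Let $\rho(G)$ be the smallest value of these cuts.

\subsubsection{Strips}
Fix a generic $r<\rho(G)$, so that no cut of $G$ is feasible at $r$. For $0\leq i<m_1$ and $0\leq j<m_2$, the \emph{cell} $(i,j)$ consists of all cuts of $P$ and $Q$ whose left set lies between $X_{i,j}$ and $X_{i+1,j+1}$. The cell is \emph{live} if $X_{i,j}$ and $Y_{i+1,j+1}$ are both $r$-coverable. Every cut of $P$ and $Q$ that is feasible at $r$ lies in a live cell. Since the cuts $(i,j)$ and $(i+1,j+1)$ are infeasible,
\begin{equation}\label{eq:live}
\text{if $(i,j)$ is live, then neither $Y_{i,j}$ nor $X_{i+1,j+1}$ is $r$-coverable.}
\end{equation}
In particular, no two live cells $(i,j)$ and $(i',j')$ have both $i<i'$ and $j<j'$. So there are fewer than $m$ live cells, at most one for each value of $i-j$. When they are ordered by increasing $i-j$, the index $i$ never decreases and $j$ never increases.

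We divide this sequence into \emph{strips} by repeatedly removing the longest initial run whose cells all have the same $i$ or all have the same $j$. A strip has no gaps, because a cell between two live cells with the same $i$, or with the same $j$, is live. Let strip $g$ begin with $(i_g,j_g)$ and end with $(i'_g,j'_g)$. By the maximality of the runs,
\begin{equation}\label{eq:advance}
i_g\leq i'_g\leq i_{g+1},\qquad j_g\geq j'_g\geq j_{g+1},\qquad i_g<i_{g+1},\qquad j_g>j_{g+1}.
\end{equation}

The \emph{left core} of strip $g$ is $X_{i_g,j'_g}$, and its \emph{right core} is $Y_{i'_g+1,j_g+1}$. Both are $r$-coverable, since $(i_g,j'_g)$ and $(i'_g,j_g)$ are cells of the strip. The bundles in neither core are \emph{free}. A bundle of a core is \emph{essential} if it contains a vertex of the circular hull of that core. The \emph{size} of a strip is the number of its free and essential bundles.

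\begin{lemma}\label{lem:count}
The sizes of all strips sum to $O(m)$.
\end{lemma}
\begin{proof}
A strip with $q$ cells has $q+1$ free bundles, so there are $O(m)$ free bundles in total.

We claim that a disk of radius $r$ contains at most three left cores. Suppose that it contains those of strips $g$ and $f\geq g+3$. Then it contains their union $X_{i_f,j'_g}$. By~\eqref{eq:advance}, this set contains $X_{i_{g+2}+1,j_{g+2}+1}$, which contradicts~\eqref{eq:live}. Likewise, the union of the two right cores is $Y_{i'_g+1,j_f+1}\supseteq Y_{i_{g+2},j_{g+2}}$. So a disk of radius $r$ also contains at most three right cores.

Consider the hull of a left core. The number of essential bundles is at most one more than the number of edges whose two vertices do not lie in a common bundle. At most two edges are incident to $o$, and by (H2) at most two join $P$ to $Q$. These edges contribute $O(m)$ over all strips.

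Any other such edge joins some $P_k$ to an earlier bundle of $P$, or some $Q_k$ to an earlier bundle of $Q$. In the first case the core contains $P_1\cup\dots\cup P_k$. The edge is therefore also an edge of $\alpha_r(P_1\cup\dots\cup P_k)$ that joins $P_k$ to $P_1\cup\dots\cup P_{k-1}$. By (H2), there are at most two such disks for each $k$. The same holds for $Q$, which gives at most $2m$ disks altogether. By the claim, each is an edge of at most three left cores. The right cores are handled in the same way, with suffixes in place of prefixes.
\end{proof}

\subsubsection{From strips to rows}
A \emph{row} consists of five lists $L_P,R_P,L_Q,R_Q$ and $V=(V_1,\dots,V_q)$. Here $L_P$ and $R_P$ are lists of $P$, and the concatenation of $L_Q,V,R_Q$ is a list of $Q$. The roles of $P$ and $Q$ may also be exchanged. For $0\leq t\leq q$, cut $t$ of the row has the sets
\[
X_t=\{o\}\cup L_P\cup L_Q\cup V_1\cup\dots\cup V_t,
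\qquad
Y_t=\{o\}\cup R_P\cup R_Q\cup V_{t+1}\cup\dots\cup V_q,
\]
where a list stands for the union of its bundles. The \emph{value} of the row is $\min_t\max\{\tau(X_t),\tau(Y_t)\}$.

Let $G'$ be a \emph{coarsening} of $G$, that is, a grid obtained from $G$ by merging disjoint pairs of neighbors. Let $r<\rho(G')$ be generic, and take a strip of $G'$ at $r$. Suppose that its cells have the same $i$; the other case is symmetric. The strip then has a single free bundle of $P$, which the cuts of $G$ divide in at most three ways.

For each of these ways we form a row. The lists $L_P$ and $L_Q$ hold the essential bundles of the left core, and $R_P$ and $R_Q$ hold those of the right core. We add the two parts of the free bundle of $P$ to $L_P$ and $R_P$, respectively. The list $V$ consists of the bundles of $G$ that make up the free bundles of $Q$. The cuts of these rows correspond to the cuts of $G$ that lie in the strip.

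\begin{lemma}\label{lem:rows}
The rows formed from the strips of $G'$ have $O(m)$ bundles in total, and every cut of $G$ that is feasible at $r$ occurs in one of them. For every $r'\leq r$, the left or right set of a cut of a row is contained in exactly the same disks of radius $r'$ as the corresponding set of $G$.
\end{lemma}
\begin{proof}
The size bound is Lemma~\ref{lem:count}. A feasible cut lies in a live cell of $G'$, and hence in a strip. A set of a row is obtained from the corresponding set of $G$ by dropping the inessential bundles of a core, so the last claim follows from (H1).
\end{proof}

\subsection{Phase 3: Searching a row}
The set $X_t$ grows with $t$ and $Y_t$ shrinks. The \emph{thresholds} of a row at $r$ are the largest $t$ for which $X_t$ is $r$-coverable and the smallest $t$ for which $Y_t$ is $r$-coverable. The row has a feasible cut if and only if both exist and the first is at least the second.

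\begin{lemma}\label{lem:row}
Let a row have $k$ bundles of height at most $h$.
\begin{itemize}
\item[(a)] If the bundles are valid at a generic radius $r$, the thresholds at $r$ can be found in $O(kh^3)$ time.
\item[(b)] If the bundles are valid on $(r_1,r_2)$ and the value $\rho$ of the row exceeds $r_1$, then $\min\{\rho,r_2\}$ can be found in $O(kh^6)$ time.
\end{itemize}
\end{lemma}
\begin{proof}
(a) In $O(kh^2)$ time, merge each of the five lists into one tree of height $H=O(h+\log k)$. Test $X_0$, and then walk down the tree of $V$. We maintain a bundle $A$ that holds $L_Q$ and the part of $V$ to the left of the current node. At each node, test whether $A$, the left child, $L_P$ and $o$ are together $r$-coverable. If so, merge the left child into $A$ and go right; otherwise go left. On reaching some $V_t$, test $X_t$. The first threshold is $t$ if this test succeeds and $t-1$ otherwise.

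The walk makes $O(H)$ merges of trees of height $O(H)$, and takes $O(H^3)=O(kh^3)$ time. The second threshold is found symmetrically.

(b) Let $\lambda=\min\{\rho,r_2\}$. The procedure of (a) still works after some neighbors in the five lists have been merged, because the walk can continue inside the merged bundles down to the original $V_t$. With $k'$ current bundles of height at most $h'$, it takes $O(k'h'^3)$ time. Run at $r^+$, it decides whether $\lambda\leq r$.

Apply Lemma~\ref{lem:merge} with this oracle until the excess is zero. There are $O(\log k)$ rounds. Round $i$ has $O((3/4)^ik)$ bundles of height at most $h+i$, so the total time is
\[
\sum_i O\bigl((3/4)^i k\,(h+i)^5\bigr)=O(kh^5).
\]
Each list is now a single bundle, and the feasibility test takes $O(H^3)$ time, where $H=O(h+\log k)$.

Simulate this test at an unknown radius. Resolve each comparison by $O(1)$ oracle calls, shrinking the interval accordingly. This takes $O(H^6)=O(kh^6)$ time. We end with an interval $(r'_1,r'_2]$ that contains $\lambda$, such that the test gives the same answer for all generic radii in its interior. If $\lambda<r'_2$, then $\lambda=\rho$ and the answer would change at $\lambda$. Hence $\lambda=r'_2$.
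\end{proof}

\subsection{Decision and optimization}
We first combine the three phases at a fixed radius. The resulting procedure serves as the oracle for the optimization.

\begin{lemma}\label{lem:decision}
Let $G$ be a grid of size $m$ whose bundles have height at most $h$ and are valid at a generic radius $r$. In $O(mh^3)$ time we can find a cut of $G$ that is feasible at $r$ or, if there is none, all strips of $G$ with their essential bundles.
\end{lemma}
\begin{proof}
If $m=2$, there are four cuts and one cell, and Lemma~\ref{lem:hull} suffices. Otherwise, pair up neighbors in both lists and merge all pairs at $r$. This gives a coarsening $G'$ with at most half the excess, and we recurse on it. A feasible cut of $G'$ is also a cut of $G$, so assume that we obtain the strips of $G'$.

Compute the thresholds of all their rows. By Lemmas~\ref{lem:rows} and~\ref{lem:row}(a), this takes $O(mh^3)$ time and finds a feasible cut of $G$ if one exists. Suppose that none exists. Every live cell of $G$ lies in a live cell of $G'$, and the thresholds tell us in constant time whether a cell of $G$ within a strip of $G'$ is live. So in $O(m)$ time we can list the live cells of $G$, order them by $i-j$, and form the strips of $G$.

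It remains to find their essential bundles. The left core of a strip of $G$ is $X_{i,j}$ for one of its cells $(i,j)$, and this cell lies in a strip $\Sigma$ of $G'$. By (H1), the core has the same hull as the union of $o$, the essential bundles of the left core of $\Sigma$, and the appropriate parts of the free bundles of $\Sigma$. Split all of these into bundles of $G$ and apply Lemma~\ref{lem:hull}. Right cores are treated alike.

The cells of $G$ in $\Sigma$ use at most two consecutive values of $i$, or at most two consecutive values of $j$. By~\eqref{eq:advance}, they belong to at most three strips of $G$. Thus $\Sigma$ is used at most six times, and by Lemma~\ref{lem:count} this step takes $O(mh^2)$ time.

Each recursive call halves the excess and raises the height by at most one. The total time is $\sum_i O\bigl((m/2^i)(h+i)^3\bigr)=O(mh^3)$.
\end{proof}

\begin{theorem}\label{thm:restricted}
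If $S$ is given in angular order around $o$, the restricted 2-center problem can be solved deterministically in $O(n)$ time.
\end{theorem}
\begin{proof}
We give a recursive procedure. Its input is a grid $G$ of size $m$ with $\rho(G)>r_1$, whose bundles have height at most $h$ and are valid on $(r_1,r_2)$. It returns $\lambda=\min\{\rho(G),r_2\}$. If $m=2$, the cuts of $G$ form two rows and we use Lemma~\ref{lem:row}(b). Otherwise we proceed as follows.
\begin{enumerate}
\item Apply Lemma~\ref{lem:merge} to $G$ and $\lambda$. The oracle is Lemma~\ref{lem:decision}, run on $G$ at $r^+$. We obtain a coarsening $G'$ that is valid on an interval $(r'_1,r'_2)$ with $r'_1<\lambda\leq r'_2$.
\item Since $\rho(G')\geq\rho(G)>r'_1$, we may recurse to compute $U=\min\{\rho(G'),r'_2\}$. Run Lemma~\ref{lem:decision} on $G'$ at $U^-$. No cut of $G'$ is feasible there, so we obtain its strips and their rows.
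\item Apply Lemma~\ref{lem:row}(b) to each row with the interval $(r'_1,U)$. Return the minimum of $U$ and the results.
\end{enumerate}

We have $\lambda\leq U\leq r_2$. By Lemma~\ref{lem:rows}, for every radius smaller than $U$, some row has a feasible cut if and only if $G$ has one. Hence every row has value greater than $r'_1$, as Step~3 requires. For the same reason, the returned number is $\min\{\rho(G),U\}=\lambda$.

Step~1 takes $O(mh^5)$ time. Step~2 takes $O(mh^3)$ time apart from the recursive call. Step~3 takes $O(mh^6)$ time, because the rows have $O(m)$ bundles in total.

We start with the grid of single points and the interval $(0,\tau(S\cup\{o\}))$. At depth $i$ of the recursion, $h\leq i+1$ and $m-2\leq(3/4)^in$. The total time is therefore
\[
\sum_{i=0}^{O(\log n)}O\bigl(((3/4)^in+2)\,(i+1)^6\bigr)=O(n).
\]
This gives the smallest value $\lambda$ of a cut. One more call to Lemma~\ref{lem:decision}, on the initial grid at $\lambda^+$, yields a cut of that value. Lemma~\ref{lem:cm}(a) then gives the two disks. We do this for both choices of axes in Lemma~\ref{lem:cut} and keep the better result.
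\end{proof}

\section{Linear-time algorithm for the general 2-center problem}
Let $n\geq2$. Let $D_0$ be the smallest enclosing disk of $S$, with radius $r_0$ and center $o$, and take $o$ as the origin. Let $T\subseteq S\cap\partial D_0$ be a set of two or three points whose convex hull contains $o$. Both $D_0$ and $T$ are given by Lemma~\ref{lem:cm}(a). We show that whenever the restricted problem at $o$ misses the optimum, the optimum can be found in linear time without sorting.

\subsection{Points forced into one disk}
\begin{lemma}\label{lem:antipodal}
If two disks of radius less than $r_0$ cover $S$, then for some $a\in T$ one of them contains $a$ and the other contains $-a$.
\end{lemma}
\begin{proof}
Each disk meets $\partial D_0$ in an arc shorter than a half circle, so neither contains $T$. Thus one disk contains some $a\in T$ and the other contains $T\setminus\{a\}$. Since $o$ lies in the convex hull of $T$, the point $-a$ lies on the shortest arc that contains $T\setminus\{a\}$.
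\end{proof}

Fix $a\in T\cup(-T)$ and let $b=-a$. A point at distance more than $2r$ from $b$ cannot share a disk of radius $r$ with $b$. The next lemma shows that if the disk containing $a$ cannot be moved to contain $o$, then its position nearest to $o$ is determined by such points.

\begin{lemma}\label{lem:key}
Let $Z\subseteq D_0$ be a finite $r$-coverable set with $a\in Z$, and let $c$ be the point of $I_r(Z)$ nearest to $o$. Suppose that $|c|>r$. Then there are $u,v\in Z$, possibly equal, such that $c$ is the point of $I_r(\{u,v\})$ nearest to $o$, and both $|u-b|$ and $|v-b|$ exceed $2r$.
\end{lemma}
\begin{proof}
The disks $D(p,r)$ with $p\in Z$ have a common point, but none in the open disk $\{x:|x|<|c|\}$. By Helly's theorem, some $I_r(\{u,v\})$ already misses this open disk. Choose the set $\{u,v\}$ to be minimal. Then $|u-c|=|v-c|=r$, since by convexity a constraint that is not tight at $c$ could be dropped.

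The midpoint of $uv$ lies in the convex set $I_r(\{u,v\})$, whose point nearest to the origin is $c$. Hence $(u+v)\cdot c\geq2|c|^2$. Moreover, $|a-c|\leq r=|v-c|$ and $|a|=r_0\geq|v|$, which together give $a\cdot c\geq v\cdot c$. Therefore
\[
(u-b)\cdot c=(u+a)\cdot c\geq(u+v)\cdot c\geq2|c|^2,
\]
and so $|u-b|\geq2|c|>2r$. The argument for $v$ is symmetric.
\end{proof}

For $W\subseteq S$ and $r\geq0$, a \emph{witness of radius $r$} is a pair of disks $(E,E')$ that covers $W$, where $E$ has radius $r$ and contains $a$, and one of the following holds.
\begin{itemize}
\item[(i)] $E$ contains $o$, and $E'=D(b,2r)$.
\item[(ii)] $E'$ has radius $r$ and contains $b$.
\end{itemize}
A witness can be enlarged to one of the same type with any larger radius. Let $\mu(W)$ be the smallest radius of a witness. It exists by compactness, and it cannot decrease when points are added to $W$.

\begin{lemma}\label{lem:witness}
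Let $W\subseteq S$ and $r\geq0$.
\begin{itemize}
\item[(a)] If $(E,E')$ is a witness of type (ii) and $(W\cap E)\cup\{a,o\}$ is not $r$-coverable, then $W$ has no witness of radius $r$ and type (i).
\item[(b)] In $O(|W|)$ time we can find a witness of radius $r$ or conclude that there is none.
\item[(c)] If there is none, then some subset of at most five points of $W$ has none.
\end{itemize}
\end{lemma}
\begin{proof}
Let $F=\{a\}\cup\{p\in W:|p-b|>2r\}$. In every witness, $E$ contains $F$.

(a) Apply Lemma~\ref{lem:key} to $Z=(W\cap E)\cup\{a\}$. The resulting points $u,v$ belong to $F$, and $\{u,v,o\}$ is not $r$-coverable. This rules out type (i).

(b) If $F$ is not $r$-coverable, there is no witness. Otherwise compute the point $c$ of $I_r(F)$ nearest to $o$, and let $D=D(c,r)$. If $|c|\leq r$, then $(D,D(b,2r))$ is a witness of type (i). If $|c|>r$, type (i) is impossible, and we test whether $(W\setminus D)\cup\{b\}$ is $r$-coverable. If it is, we have a witness of type (ii). All of this takes linear time by Lemma~\ref{lem:cm}.

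We must show that the last test succeeds whenever a witness $(E,E')$ of type (ii) exists. Let $Z=(W\cap E)\cup\{a\}$, and let $c'$ be the point of $I_r(Z)$ nearest to $o$. Since $F\subseteq Z$, we have $c'\in I_r(F)$ and $|c'|\geq|c|>r$. By Lemma~\ref{lem:key}, $c'$ is determined by two points of $F$, so $|c'|\leq|c|$. The nearest point of a convex set is unique, and hence $c'=c$. Thus $Z\subseteq D$, and $E'$ contains $(W\setminus D)\cup\{b\}$.

(c) If $F$ is not $r$-coverable, then by Helly's theorem some three of its points are not. Otherwise the procedure fails at its last test. Take points $u,v\in F$ that determine $c$, and at most three points of $W\setminus D$ that are not $r$-coverable together with $b$. On those of the chosen points that belong to $W$, the procedure computes the same $c$ and fails again.
\end{proof}

\subsection{Finding the optimal radius}
\begin{lemma}\label{lem:sample}
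For $W\subseteq S$, we can compute $\mu(W)$ and a witness of that radius deterministically in $O(|W|)$ time.
\end{lemma}
\begin{proof}
If $|W|$ is below a suitable constant, try all ways of dividing $W$ between $E$ and $E'$. Otherwise let $W_0$ be the subset given by Lemma~\ref{lem:cm}(c) for $\eps=1/100$. For $k=0,\dots,5$, recursively compute $\mu(W_k)$ and a witness. For $k<5$, obtain $W_{k+1}$ by adding to $W_k$ the points of $W$ that this witness leaves uncovered. Every witness covers $W_0$, so $|W_k|\leq|W|/20+O(1)$.

By Lemma~\ref{lem:witness}(c), for every $r<\mu(W)$ some subset of at most five points has $\mu$ greater than $r$. There are finitely many such subsets, so one of them, $B$, has $\mu(B)=\mu(W)$. As long as $\mu(W_k)<\mu(W)$, the witness for $W_k$ cannot cover $B$, and $W_{k+1}$ gains a point of $B$. Hence $\mu(W_5)=\mu(W)$, and Lemma~\ref{lem:witness}(b) gives a witness for $W$. The running time satisfies $t(n)\leq6\,t(n/20+O(1))+O(n)$, so it is linear.
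\end{proof}

\begin{theorem}\label{thm:general}
If $S$ is given in angular order around the center of its smallest enclosing disk, the 2-center problem can be solved deterministically in $O(n)$ time.
\end{theorem}
\begin{proof}
Solve the restricted problem at $o$ by Theorem~\ref{thm:restricted}. For each of the at most six points $a\in T\cup(-T)$, apply Lemma~\ref{lem:sample} to $S$, and keep the witness if it has type (ii). Return the best pair of disks found. Every pair considered covers $S$, and the total time is $O(n)$.

If $r^*=r_0$, the restricted solution is optimal. Otherwise, by Lemma~\ref{lem:antipodal}, there are an optimal pair $D_1,D_2$ and a point $a\in T\cup(-T)$ with $a\in D_1$ and $-a\in D_2$. If both $(S\cap D_1)\cup\{a,o\}$ and $(S\cap D_2)\cup\{-a,o\}$ are $r^*$-coverable, the restricted solution is again optimal.

If not, we may assume that the first set is not $r^*$-coverable, by exchanging the disks and replacing $a$ with $-a$. By Lemma~\ref{lem:witness}(a), $S$ has no witness of type (i) with radius $r^*$, and hence none with a smaller radius. The pair $(D_1,D_2)$ is a witness of type (ii), and no witness of that type has a smaller radius. So for this $a$ we have $\mu(S)=r^*$, and the witness that we compute has type (ii).
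\end{proof}

\section{Points in convex position and integer points}
The center $o$ of the smallest enclosing disk lies in the convex hull of $S$ and is not one of its vertices. For points in convex position, the order along the hull is therefore the angular order around $o$, and Theorem~\ref{thm:general} applies directly.

\begin{theorem}
The 2-center problem for the $n$ vertices of a convex polygon, given in boundary order, can be solved deterministically in $O(n)$ time.
\end{theorem}

Now suppose that the coordinates are $w$-bit integers on a word RAM with multiplication and division, where $w\geq\log n$. Each comparison in our algorithm is algebraic of constant degree in $O(1)$ input points, so it can be evaluated exactly with $O(1)$ word operations. The output is a partition of $S$ together with the points that determine the two disks.

The coordinates of $o$ are fractions with $O(w)$ bits. After scaling and translating, $o$ is the origin and all coordinates are integers with $O(w)$ bits. Within a quadrant, the angle of $(x,y)$ is a monotone function of $|y|/(|x|+|y|)$. If all these denominators are below $2^\ell$, two distinct fractions differ by more than $2^{-2\ell}$. The integer keys $\lfloor2^{2\ell}|y|/(|x|+|y|)\rfloor$ therefore give the angular order. We sort them by the algorithm of Han~\cite{Han}, by that of Han and Thorup~\cite{HT}, or by radix sort.

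\begin{theorem}
On the word RAM, the 2-center problem for $n$ points with $w$-bit integer coordinates reduces, in deterministic $O(n)$ time, to sorting $n$ integers of $O(w)$ bits. It can be solved in $O(n\log\log n)$ time deterministically and in $O(n\sqrt{\log\log n})$ expected time. If the coordinates are bounded by $n^{O(1)}$, it can be solved in $O(n)$ time deterministically.
\end{theorem}

\section{Lower bound for fixed presorting}
The order used in Theorem~\ref{thm:general} depends on the input through $o$. We show that sorting along directions fixed in advance is not enough. Seidel~\cite{Seidel} proved a bound of this kind for convex hulls in $\mathbb{R}^3$, and van der Hoog et al.~\cite{HRSW} recently classified several planar problems by the effect of presorting. Like Eppstein's proof~\cite{Eppstein}, ours encodes the search for a gap in a set of numbers.

\begin{theorem}\label{thm:lower}
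Fix a finite set $\Gamma$ of directions. Deciding whether $r^*\leq1$ requires $\Omega(n\log n)$ time in the algebraic computation tree model, even if the order of $S$ along every direction in $\Gamma$ is given.
\end{theorem}
\begin{proof}
Rotate the plane so that no direction in $\Gamma$ is horizontal. For an integer $m\geq 1$, put
\[
\eta=\frac1{100m^2},\qquad\sigma=6m\eta,\qquad\delta=\frac12-2\eta,
\]
so that $\sigma^2=0.36\,\eta$. Let $\eps>0$ be sufficiently small in terms of $m$ and $\Gamma$, and write $\langle x,y\rangle$ for the point $(\eps^2x,\eps y)$.

Given $z\in[0,\sigma]^m$, let $x_0,\dots,x_{2m}$ be the numbers $0,6\eta,12\eta,\dots,6m\eta,z_1,\dots,z_m$. The set $S(z)$ consists of the points
\begin{gather*}
u=(-2+\eps^2\delta,\,0),\qquad g_1=\langle\delta-2,\,2\rangle,\qquad g_2=\langle\delta-2-2\sigma-\sigma^2,\,-2\rangle,\\
p_k=\langle x_k,\,1+k\sqrt\eps\rangle\qquad(0\leq k\leq2m),
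\end{gather*}
and their reflections in the origin. It has $n=4m+8$ points. Varying $z$ moves the points $\pm p_k$ horizontally by $O(\eps^2)$, while each of them differs in height from every other point by at least $\eps^{3/2}$. So the orders along $\Gamma$ do not depend on $z$.

A unit disk with center $(-1+\eps^2\beta,\eps s)$ contains $u$, respectively $\langle x,y\rangle$, if and only if
\[
\beta-\delta+\frac{s^2}2+\frac{\eps^2(\beta-\delta)^2}2\leq0,
\qquad\text{respectively}\qquad
x-\beta+\frac{(y-s)^2}2+\frac{\eps^2(x-\beta)^2}2\leq0.
\]
We call $s$ the parameter of the disk. If the disk contains both points, then
\[
x\leq f_s(y):=\delta-\frac{y^2}2+ys-s^2.
\]
Conversely, fix $s$ and $\xi>0$, and take $\beta=\delta-s^2/2-\xi/2$. For small $\eps$, this disk contains $u$ and every point $\langle x,y\rangle$ of $S(z)$ with $x\leq f_s(y)-\xi$.

\emph{If $z$ is a permutation of $3\eta,9\eta,\dots,(6m-3)\eta$, then $r^*>1$.} No unit disk contains both $u$ and $-u$. A cover by two unit disks therefore has the form $E\cup(-E')$, where $E$ and $E'$ contain $u$. Let $s$ and $s'$ be their parameters. By symmetry we may assume that $s\leq s'$.

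Since $f_{s'}(\pm2)\leq\delta-1$, the disk $E'$ contains neither $-g_1$ nor $-g_2$. So $E$ contains $g_1$ and $g_2$, which forces $0\leq s\leq\sigma$. The same holds for $s'$. Each $p_k$ satisfies $p_k\in E$ or $-p_k\in E'$. Up to an error that tends to zero with $\eps$, this gives
\[
x_k\leq f_s(1)\leq s-2\eta
\qquad\text{or}\qquad
x_k\geq-f_{s'}(-1)\geq s+2\eta.
\]
But the $x_k$ include all multiples of $3\eta$ in $[0,\sigma]$, and one of these is within $3\eta/2$ of $s$. This is a contradiction.

\emph{If, for some $1\leq j\leq m$, no $z_i$ is within $5\eta/2$ of $s=(6j-3)\eta$, then $r^*\leq1$.} In this case no $x_k$ is within $5\eta/2$ of $s$. Since $f_s(\pm1)\geq\pm s-2.36\,\eta$, each $k$ has $x_k\leq f_s(1)-0.14\,\eta$ or $-x_k\leq f_s(-1)-0.14\,\eta$. The inequalities for $g_1$ and $g_2$ are strict, because $0<s<\sigma$. So there is a unit disk $E$ that contains $u$, $g_1$, $g_2$ and one of $\pm p_k$ for each $k$. Then $E\cup(-E)$ covers $S(z)$.

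Let $\mathcal N$ be the set of all $z\in[0,\sigma]^m$ with $r^*>1$. By the second claim, every $z\in\mathcal N$ has exactly one coordinate in each of $m$ pairwise disjoint closed intervals. By the first claim, $\mathcal N$ contains all $m!$ permutations, which must then lie in different connected components. Ben-Or's theorem~\cite{BenOr} states that deciding membership in a subset of $\mathbb{R}^m$ with $C$ components needs depth $\Omega(\log C-m)$. Since $S(z)$ is computed from $z$ in $O(m)$ steps, the bound follows.
\end{proof}

\section{Conclusions}
After one angular sort, both the restricted and the general planar 2-center problem can be solved deterministically in linear time. This settles the complexity for the vertices of a convex polygon and for polynomially bounded integer points. In the algebraic model the sort cannot be avoided, and presorting along fixed directions cannot replace it. For arbitrary word size, our bound on the word RAM is that of integer sorting. We do not know whether linear time is possible there.

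\end{document}
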